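\documentclass{amsart}
\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{On the minimal height of integral companion matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 15B36; Secondary 11C20, 11R04, 15A21}

\keywords{Companion matrices, Minimal height, Bohemian matrices}

\begin{abstract}
For a monic integral polynomial $f$, let $h(f)$ be the least height of an integral matrix whose characteristic polynomial is $f$. We show that if all the roots of $f$ have absolute value at most $\rho\ge1$, then $h(f)$ is bounded by a polynomial in $\rho$ which does not depend on the degree of $f$. The Frobenius companion matrix, by contrast, can have height exponential in the degree. Our matrix is conjugate to the Frobenius matrix over $\Z$ and can be computed in polynomial time. It follows that every integral matrix is similar over $\Q$ to an integral matrix whose entries are bounded in terms of its spectral radius alone.
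\end{abstract}

\maketitle

\section{Introduction}

Every monic polynomial $f\in\Z[x]$ of degree $n$ is the characteristic polynomial of an $n\times n$ integral matrix. We call any such matrix a {\em companion matrix} of $f$. The classical example is the Frobenius matrix, which represents multiplication by $x$ on $\Z[x]/(f)$ in the basis $1,x,\ldots,x^{n-1}$. It contains the coefficients of $f$ among its entries, as do the companion matrices of Fiedler \cite{Fiedler}. If the roots of $f$ have absolute value at most $\rho$, these coefficients are at most $(1+\rho)^n$, and they can indeed be exponentially large in $n$.

The {\em height} of a matrix is the largest absolute value of its entries. Chan and Corless \cite{CC17, CC19} found that certain recursively defined polynomials with very large coefficients, such as the Euclid polynomials, have companion matrices of height $1$. They introduced the problem of minimal height companion matrices, which concerns the quantity
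$$h(f):=\min\{\text{height of } M : M\in M_n(\Z),\ \det(xI-M)=f\}.$$
Matrices with entries in a fixed finite set have since been studied under the name of Bohemian matrices; see \cite{CLPR}. Abrams, Landau, Pommersheim and Srivastava \cite{ALPS}, and then M\'erai and Shparlinski \cite{MS}, produced large families of polynomials with $h(f)\le H$. These families are special, as their members are divisible by a high power of $x$ modulo $H$. For general $f$, lattice reduction gives a bound for $h(f)$ that is quasi-polynomial in $n$ (Section \ref{hessenberg}). To our knowledge, no bound independent of $n$ was known even for polynomials with all roots in the disc $|z|\le 2$.

In this paper we show that the degree plays no role.

\begin{thm}\label{main}
Let $f\in\Z[x]$ be monic of degree $n$, and suppose that its roots have absolute value at most $\rho$, where $\rho\ge1$. Then $f$ has a companion matrix of height at most
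$$(2^{12}\rho)^{40}$$
which is conjugate under $\mathrm{GL}_n(\Z)$ to the Frobenius matrix of $f$. Given $f$ and a rational $\rho$, such a matrix can be computed in polynomial time.
\end{thm}

A companion matrix of $(x-r)^n$ has trace $nr$, and so it has height at least $|r|$. Therefore, if $H(n,\rho)$ is the largest value of $h(f)$ for $f$ as in the theorem, then
$$\lfloor\rho\rfloor\le H(n,\rho)\le(2^{12}\rho)^{40}\qquad\text{for all } n\ge1.$$
This determines $\log H(n,\rho)$ up to an absolute constant factor for all $n$ and all $\rho\ge2$. We have not tried to optimize the exponent $40$, and the best exponent remains unknown. For conjugates of the Frobenius matrix it is at least $2$ (Proposition \ref{lower}).

As in \cite{ALPS} and \cite{MS}, our matrix is made of two chains joined by a rectangular block of free entries, and its characteristic polynomial depends linearly on those entries. We choose both chains to correspond to $\Z$-bases of modules of polynomials, so that no congruence condition on $f$ arises. We first find bounded {\em real} free entries that give the characteristic polynomial $f$. The linear relations among the entries have a sparse basis, and this lets us round the real solution to an integral one without changing $f$, at a cost independent of $n$.

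Section \ref{bases} introduces the two bases and the resulting matrices, and Section \ref{rounding} contains the rounding argument. The real solution is constructed and estimated in Section \ref{interpolation}. Theorem \ref{main} and its consequences are proved in Section \ref{results}. In Section \ref{hessenberg} we consider companion matrices in Hessenberg form, and determine their least height up to a factor depending only on the degree.

\section{Two bases of polynomials}\label{bases}

Let $k,m\ge1$ and $s\ge100$ be integers, and put $n=2k+m$. Let $1\le a_1\le\cdots\le a_m\le s$ be integers. All of these will be chosen in Section \ref{results}. Define
$$q_j=\prod_{i=1}^j(x-a_i)\qquad(0\le j\le m),$$
and
$$v=x^2+sx+1,\qquad b_j=x^{2(k-1-j)}v^j\qquad(0\le j<k).$$
Each $b_j$ is monic of degree $2k-2$. Since $x^2b_{j+1}=vb_j$, we have
\begin{equation}\label{step}
x^2b_{j+1}-x^2b_j=s\,xb_j+b_j\qquad(0\le j<k-1).
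\end{equation}
Let $E$ be the $\Z$-module of integral polynomials of degree less than $2k$, and let $E'$ be the submodule of those of degree less than $2k-1$. We write $E_\R$ and $E'_\R$ for their real spans.

\begin{lem}\label{basis}
The polynomials $b_j$ and $xb_j$, for $0\le j<k$, form a $\Z$-basis $\mathcal B$ of $E$. The polynomials $b_j$ for $0\le j<k$, together with $x(b_{j+1}-b_j)$ for $0\le j<k-1$, form a $\Z$-basis $\mathcal B'$ of $E'$.
\end{lem}
\begin{proof}
Put $t=1/x$ and $W(t)=1+st+t^2$. Division by $x^{2k}$ identifies $E$ with the $\Z$-span of $t,t^2,\ldots,t^{2k}$, and
\begin{equation}\label{tform}
\frac{xb_j}{x^{2k}}=tW(t)^j,\qquad\frac{b_j}{x^{2k}}=t^2W(t)^j.
\end{equation}
These are monic in $t$, of degrees $1,2,\ldots,2k$, and they vanish at $t=0$. This proves the first assertion. The coefficient of $x^{2k-1}$ in $\sum_j(A_jxb_j+B_jb_j)$ is $\sum_jA_j$, which gives the second.
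\end{proof}

For $Y\in E_\R$, let $\|Y\|$ be the largest absolute value of the coordinates of $Y$ in the basis $\mathcal B$.

\begin{prop}\label{matrix}
Suppose that
$$f=x^{2k}q_m+\sum_{j=0}^mZ_jq_j,$$
where $Z_j\in E$ and $\|Z_j\|\le\Lambda$ for all $j$. Then $\Z[x]/(f)$ has a $\Z$-basis in which the matrix of multiplication by $x$ has height at most $\Lambda+s$.
\end{prop}
\begin{proof}
Define
$$r_m=x^{2k}+Z_m,\qquad r_j=(x-a_{j+1})r_{j+1}+Z_j\quad(0\le j<m).$$
Then $r_0=f$, and $r_j$ is monic of degree $n-j$. Hence $\mathcal B\cup\{r_1,\ldots,r_m\}$ is a $\Z$-basis of $\Z[x]/(f)$.

We compute the action of $x$. The product $x\cdot b_j$ is itself in $\mathcal B$. From \eqref{step} and $x^2b_0=x^{2k}$ we get
$$x\cdot xb_j=r_m-Z_m+\sum_{i<j}(s\,xb_i+b_i).$$
Finally, for $0\le j<m$,
$$x\cdot r_{j+1}=a_{j+1}r_{j+1}+r_j-Z_j,$$
where $r_0$ is zero in $\Z[x]/(f)$. Every coordinate in these formulas has absolute value at most $\Lambda+s$.
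\end{proof}

\section{Rounding}\label{rounding}

The next lemma is the reason for our choice of $\mathcal B$. Its bounds do not involve $k$.

\begin{lem}\label{sparse}
Every $R\in E'_\R$ is congruent modulo $E'$ to some $S\in E'_\R$ with $\|S\|\le1$ and $\|xS\|\le(s+1)/2$.
\end{lem}
\begin{proof}
Reducing the coordinates of $R$ in the basis $\mathcal B'$ modulo $1$, we obtain
$$S=\sum_{j=0}^{k-1}\xi_jb_j+\sum_{j=0}^{k-2}\eta_j\,x(b_{j+1}-b_j),\qquad|\xi_j|,|\eta_j|\le\tfrac12.$$
Put $\eta_{-1}=\eta_{k-1}=0$. The coordinates of $S$ in $\mathcal B$ are the numbers $\xi_j$ and $\eta_{j-1}-\eta_j$. By \eqref{step}, those of $xS$ are the numbers $\eta_j$ and $\xi_j+s\eta_j$.
\end{proof}

\begin{prop}\label{round}
Let $F\in\Z[x]$, and suppose that $F=\sum_{j=0}^mY_jq_j$ with $Y_j\in E_\R$ and $\|Y_j\|\le\Lambda$. Then $F=\sum_{j=0}^mZ_jq_j$ with $Z_j\in E$ and $\|Z_j\|\le\Lambda+2s$.
\end{prop}
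\begin{proof}
The degree of $F$ is less than $2k+m$. Dividing successively by $x-a_1,\ldots,x-a_m$, we can write $F=\sum_jZ_j^0q_j$ with $Z_j^0\in E$. Put $D_j=Y_j-Z_j^0$, so that $\sum_jD_jq_j=0$. For $1\le j\le m$, let
$$R_j=\frac1{q_j}\sum_{i<j}D_iq_i=-\sum_{i\ge j}D_i\,\frac{q_i}{q_j}.$$
The second expression shows that $R_j$ is a polynomial, and the first shows that its degree is at most $2k-2$. Thus $R_j\in E'_\R$.

Set $R_0=R_{m+1}=0$ and, as a convention, $a_{m+1}=0$. Then
$$D_j=(x-a_{j+1})R_{j+1}-R_j\qquad(0\le j\le m).$$
For $1\le j\le m$ choose $S_j\equiv R_j\bmod E'$ as in Lemma \ref{sparse}, and set $S_0=S_{m+1}=0$. Define
$$Z_j=Y_j-(x-a_{j+1})S_{j+1}+S_j.$$
This polynomial lies in $E$, because
$$Z_j=Z_j^0+(x-a_{j+1})(R_{j+1}-S_{j+1})-(R_j-S_j).$$
The sum $\sum_j(Y_j-Z_j)q_j$ telescopes to zero. Lastly,
$$\|Z_j\|\le\Lambda+\frac{s+1}2+s+1\le\Lambda+2s.\qedhere$$
\end{proof}

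\section{Rational interpolation}\label{interpolation}

In this section $f$ is a monic real polynomial of degree $n=2k+m$ whose roots have absolute value at most $\rho\ge1$. We assume that $m\ge n/2$ and that
\begin{gather}
100\rho\le a_1\le\cdots\le a_m\le s,\label{H1}\\
4^n\,a_i^{\,n-k-i+1}\le s^k\qquad(1\le i\le m),\label{H2}\\
(\rho+1)^n(s+1)^{2k}\le\prod_{i=1}^m(a_i-1).\label{H3}
\end{gather}

The roots of $v$ are negative, so $v$ and $q_m$ are coprime. Hence there are real polynomials $P$ and $Q$ with
\begin{equation}\label{bezout}
f=q_mP+v^kQ,\qquad\deg Q<m,
\end{equation}
and $P$ is monic of degree $2k$. Write $Q=\sum_{j=0}^{m-1}c_jq_j$. We estimate $Q$ first and then $P$.

\begin{lem}\label{Qbound}
We have $|c_j|\le1$ for $0\le j<m$.
\end{lem}
\begin{proof}
Let $a=a_{j+1}$, and let $\Gamma$ be the boundary of the region $\{x:\re x>\rho,\ |x|<2a\}$. This region contains $a_1,\ldots,a_{j+1}$, and its closure contains no root of $v$. Since $Q$ interpolates $f/v^k$ at the roots of $q_m$, counted with multiplicity, Hermite's formula gives
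$$c_j=\frac1{2\pi i}\int_\Gamma\frac{f(x)\,dx}{v(x)^kq_{j+1}(x)}.$$

Let $x\in\Gamma$. As $|x|\ge\rho$, we have $|f(x)|\le(2|x|)^n$. As $\re(x+s+1/x)\ge s$, we have $|v(x)|\ge s|x|$. Moreover, $|x-a_i|\ge|x|/2$ for $i\le j+1$. On the circular arc this holds because $a_i\le a$, and on the vertical segment because $a_i\ge2\rho$. The integrand is therefore at most
$$2^{n+j+1}s^{-k}|x|^{n-k-j-1}$$
in absolute value. The exponent of $|x|$ is at least $k$, so we may replace $|x|$ by $2a$. The length of $\Gamma$ is at most $4\pi a$, and hence
$$|c_j|\le2^{n+j+1}s^{-k}(2a)^{n-k-j}\le4^ns^{-k}a^{n-k-j}.$$
This is at most $1$ by \eqref{H2}.
\end{proof}

By \eqref{tform}, the coordinates of $P-x^{2k}$ are the coefficients of an expansion in powers of $W(t)=1+st+t^2$. Such expansions are classical; see \cite{Walsh}. We study ours on the two branches of the inverse of $W$.

For $|w-1|<s^2/4$, the solutions of $W(t)=w$ are
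$$\tau(w)=\frac{-s+\sqrt{s^2+4(w-1)}}2\qquad\text{and}\qquad\tau'(w)=-s-\tau(w),$$
where the square root has positive real part. We have $\tau(s+\tau)=w-1$ and $|s+\tau|\ge s/2$, so that
\begin{equation}\label{tau}
|\tau(w)|\le\frac{2|w-1|}s.
\end{equation}
With $t=1/x$, put
$$\Phi(t)=\frac{f(x)}{x^{2k}q_m(x)}=\frac{\prod_\lambda(1-\lambda t)}{\prod_{i=1}^m(1-a_it)},$$
where $\lambda$ runs over the $n$ roots of $f$.

\begin{lem}\label{positive}
The function $\phi(w)=\Phi(\tau(w))$ is analytic on a neighborhood of the closed unit disc. Its Taylor coefficients at $0$ are nonnegative and their sum is $1$.
\end{lem}
\begin{proof}
For $a\in\{a_1,\ldots,a_m\}$ we have
$$(1-a\tau)(1-a\tau')=v(a)-a^2w,\qquad1-a\tau'=1+as+a\tau.$$
Therefore
$$\frac1{1-a\tau}=\frac{1+as}{v(a)}\cdot\frac{1-\mu\tau}{1-\omega w},\qquad\text{where }\ \mu=-\frac a{1+as},\quad\omega=\frac{a^2}{v(a)}.$$
Here $|\mu|<1\le\rho$. Also $a/(3s)\le\omega<1$, because $a\le s$. It follows that
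$$\phi(w)=C\prod_{i=1}^m\frac1{1-\omega_iw}\ \prod_\nu\bigl(1-\nu\tau(w)\bigr),$$
where $C>0$ and $\nu$ runs over $n+m$ numbers of absolute value at most $\rho$. The multiset of these numbers is stable under complex conjugation.

Let $r=s/(8\rho)$, which exceeds $12$ by \eqref{H1}. For $|w|\le r$, inequality \eqref{tau} gives $|\tau(w)|\le4r/s=1/(2\rho)$, and so $|\log(1-\nu\tau(w))|\le1$. In particular, $\phi$ is analytic and has no zeros on a disc of radius greater than $1$. For $j\ge1$ the coefficient of $w^j$ in $\log\phi$ is real, and by Cauchy's estimate it is at least
$$\frac1j\sum_{i=1}^m\omega_i^j-(n+m)r^{-j}.$$
By \eqref{H1} we have $\omega_ir\ge a_i/(24\rho)>4$. As $n+m\le3m$, the last expression is at least $mr^{-j}(4^j/j-3)>0$.

Since $\phi(0)>0$, exponentiating shows that the Taylor coefficients of $\phi$ are nonnegative. Their sum is $\phi(1)=\Phi(0)=1$.
\end{proof}

\begin{lem}\label{Pbound}
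We have $\|P-x^{2k}\|\le s+2$.
\end{lem}
\begin{proof}
Write $P-x^{2k}=\sum_{j<k}(A_jxb_j+B_jb_j)$, and put $A(w)=\sum_jA_jw^j$ and $B(w)=\sum_jB_jw^j$. Let $\Psi(t)=(\Phi(t)-1)/t$. Dividing \eqref{bezout} by $x^{2k}q_m$ and using \eqref{tform}, we obtain
$$\Psi(t)=A(W(t))+tB(W(t))+W(t)^k\,\frac{Q(1/t)}{t\,q_m(1/t)}.$$
The last fraction is regular at the two roots of $W$, as these are negative. Substituting $t=\tau(w)$ and $t=\tau'(w)$ gives the congruences of power series
\begin{equation}\label{AB}
B\equiv\frac{\Psi(\tau)-\Psi(\tau')}{s+2\tau},\qquad A\equiv\Psi(\tau)-\tau B\pmod{w^k}.
\end{equation}

For a power series $G$ in $w$, let $|G|_\infty$ and $|G|_1$ be the supremum and the sum of the absolute values of its coefficients. Then $|GG'|_\infty\le|G|_\infty|G'|_1$. On the disc $|w|\le2$ we have $|\tau|\le6/s$ and $|s+2\tau|\ge s/2$. Cauchy's estimate then gives
$$|\tau|_1\le\frac{12}s,\qquad\Bigl|\frac1{s+2\tau}\Bigr|_1\le\frac4s.$$

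On the first branch,
$$\Psi(\tau)=(s+\tau)\,\frac{\phi(w)-1}{w-1}.$$
By Lemma \ref{positive}, each coefficient of $(\phi-1)/(w-1)$ is a tail sum of a probability distribution, and so lies in $[0,1]$. Hence $|\Psi(\tau)|_\infty\le s+1$.

On the second branch, let $|w|\le1$. Then $s-1\le|\tau'|\le s+1$, and the point $x=1/\tau'$ satisfies $|x|\le1$. Thus $\Psi(\tau')$ is analytic on the closed unit disc. By \eqref{H3},
$$|\Phi(\tau')|=\frac{|f(x)|\,|\tau'|^{2k}}{|q_m(x)|}\le\frac{(\rho+1)^n(s+1)^{2k}}{\prod_i(a_i-1)}\le1.$$
Therefore $|\Psi(\tau')|\le2/(s-1)\le1$ on that disc, and $|\Psi(\tau')|_\infty\le1$.

Now \eqref{AB} and $s\ge100$ give
$$|B|_\infty\le\frac{4(s+2)}s\le5,\qquad|A|_\infty\le s+1+\frac{60}s\le s+2.\qedhere$$
\end{proof}

\begin{prop}\label{real}
There are $Y_0,\ldots,Y_m\in E_\R$ with $\|Y_j\|\le2s+1$ such that
$$f=x^{2k}q_m+\sum_{j=0}^mY_jq_j.$$
\end{prop}
\begin{proof}
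We have $v^k=vb_{k-1}$ and $v=x(x-a)+(s+a)x+1$ for any $a$. Hence, for $0\le j<m$,
$$v^kq_j=xb_{k-1}\,q_{j+1}+\bigl((s+a_{j+1})\,xb_{k-1}+b_{k-1}\bigr)q_j.$$
Substitute this in \eqref{bezout}. With $c_{-1}=0$, the required identity holds for
\begin{align*}
Y_j&=\bigl(c_{j-1}+(s+a_{j+1})c_j\bigr)\,xb_{k-1}+c_jb_{k-1}\qquad(0\le j<m),\\
Y_m&=(P-x^{2k})+c_{m-1}\,xb_{k-1}.
\end{align*}
The bound follows from Lemmas \ref{Qbound} and \ref{Pbound}.
\end{proof}

\section{Main results}\label{results}

It remains to choose the parameters. Condition \eqref{H2} bounds each $a_i$ from above, while \eqref{H3} bounds their product from below. The two can be met together because the harmonic series diverges.

\begin{lem}\label{parameters}
Let $n>40$ and $\rho\ge1$. Put
$$k=\lceil n/40\rceil,\qquad m=n-2k,\qquad\kappa=\lceil2^{11}\rho\rceil,\qquad s=\kappa^{40},\qquad T=s^k/4^n,$$
and $a_i=\lfloor T^{1/(n-k-i+1)}\rfloor$ for $1\le i\le m$. Then $m\ge n/2$, and \eqref{H1}, \eqref{H2} and \eqref{H3} hold.
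\end{lem}
\begin{proof}
Since $k\ge2$, we have $20<n/k\le40$, and in particular $m\ge n/2$. Condition \eqref{H2} holds by the definition of $a_i$.

The exponents $n-k-i+1$ decrease from $n-k$ to $k+1$, and $T\ge(\kappa/4)^n>1$. Hence
$$\lfloor\kappa/4\rfloor\le a_1\le\cdots\le a_m\le T^{1/(k+1)}\le s,$$
which gives \eqref{H1}.

Let $\sigma=\sum_{e=k+1}^{n-k}1/e$. Then $\sigma\le\ln39<4$. For a lower bound, let $c=\lfloor n/k\rfloor-1$, so that $19\le c\le39$ and $n-k\ge ck$. Grouping the terms of $\sigma$ into blocks of length $k$ shows that $\sigma\ge\mathcal H_c-1$, where $\mathcal H_c=1+\frac12+\cdots+\frac1c$.

The inequality $c+2\le40(\mathcal H_c-3)$ holds at $c=19$ and at $c=39$, because $\mathcal H_{19}>3.54$ and $\mathcal H_{39}>4.25$. By concavity it holds in between. As $n/k<c+2$, we conclude that
$$40k(\sigma-2)\ge n.$$
Finally, $a_i-1\ge\frac12T^{1/(n-k-i+1)}$ for every $i$. Therefore
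$$\prod_{i=1}^m(a_i-1)\ge2^{-n}T^\sigma\ge2^{-9n}s^{2k}\kappa^{40k(\sigma-2)}\ge(4\rho)^ns^{2k}\ge(\rho+1)^n(s+1)^{2k},$$
which is \eqref{H3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $n\le40$, the Frobenius matrix itself has height at most $(1+\rho)^n\le(2\rho)^{40}$.

Suppose that $n>40$, and take the parameters of Lemma \ref{parameters}. Propositions \ref{real} and \ref{round}, the latter applied to $F=f-x^{2k}q_m$, give
$$f=x^{2k}q_m+\sum_{j=0}^mZ_jq_j,\qquad Z_j\in E,\quad\|Z_j\|\le4s+1.$$
By Proposition \ref{matrix}, multiplication by $x$ on $\Z[x]/(f)$ has, in a suitable $\Z$-basis, a matrix of height at most
$$5s+1\le6(2049\rho)^{40}\le(2^{12}\rho)^{40}.$$
The Frobenius matrix represents the same map in another $\Z$-basis. So the two matrices are conjugate under $\mathrm{GL}_n(\Z)$, and both have characteristic polynomial $f$.

For the last assertion, observe that $P$, $Q$, the $Y_j$ and the $R_j$ have rational coefficients. They are found by solving linear systems whose dimensions and bit lengths are polynomial in the size of the input. The only other operations are taking integer parts of roots of $T$, changing basis, and rounding once.
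\end{proof}

\begin{cor}\label{similar}
Let $M\in M_n(\Q)$ have an integral characteristic polynomial and spectral radius at most $\rho$, where $\rho\ge1$. Then $M$ is similar over $\Q$ to an integral matrix of height at most $(2^{12}\rho)^{40}$.
\end{cor}
\begin{proof}
By Gauss's lemma, the invariant factors of $M$ are monic integral polynomials. Apply Theorem \ref{main} to each block of the rational canonical form of $M$.
\end{proof}

In particular, for each $\rho$ there is a single finite set of integers with the following property. Every algebraic integer of house at most $\rho$, of any degree $n$, is an eigenvalue of an $n\times n$ matrix with entries in that set. Likewise, the Weil polynomial of an abelian variety of dimension $g$ over $\mathbb F_q$ has a $2g\times2g$ companion matrix of height $O(q^{20})$, uniformly in $g$.

\begin{prop}\label{lower}
Let $r$ be a positive integer. Every conjugate under $\mathrm{GL}_2(\Z)$ of the Frobenius matrix of $x^2+r^2$ has height at least $r^2$. Hence the exponent $40$ in Theorem \ref{main} cannot be replaced by a number less than $2$.
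\end{prop}
\begin{proof}
For a $2\times2$ matrix $M$, consider the binary quadratic form $\mathbf y\mapsto\det(\mathbf y,M\mathbf y)$. Its values at the two standard basis vectors are, up to sign, the off-diagonal entries of $M$. Conjugating $M$ replaces this form by an equivalent one, up to sign. For the Frobenius matrix the form is $y_1^2+r^2y_2^2$, and every basis of $\Z^2$ contains a vector with $y_2\ne0$.
\end{proof}

\section{Hessenberg companion matrices}\label{hessenberg}

The matrices in Theorem \ref{main} need not be in Hessenberg form. For $n\ge2$, let $h_{\mathrm H}(f)$ be the least height of an upper Hessenberg companion matrix of $f$ whose subdiagonal entries are all $1$. Put
$$\mathcal R(f)=\max_\lambda\,\max\{1,\ |\re\lambda|+(\im\lambda)^2\},$$
where $\lambda$ runs over the roots of $f$.

We use the following reduction theorem. There is a number $K(n)$ such that, for every real upper triangular unipotent $n\times n$ matrix $X$, some integral upper triangular unipotent matrix $Y$ makes the heights of both $XY$ and $(XY)^{-1}$ at most $K(n)$. The balanced reduction of Beli, Chan, Icaza and Liu \cite[Lemmas 3.3 and 3.4]{BCIL} gives $K(n)=O(e^{\sqrt{2n}})$, and Seysen's reduction \cite{Seysen} gives $K(n)=n^{O(\log n)}$.

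\begin{thm}\label{hess}
For every monic $f\in\Z[x]$ of degree $n\ge2$,
$$\tfrac1{13}\,\mathcal R(f)\le h_{\mathrm H}(f)\le3nK(n)^2\,\mathcal R(f).$$
\end{thm}
\begin{proof}
Let $M$ be a Hessenberg companion matrix as above, of height $H$, and put $\theta=2\sqrt H$. Conjugating by a diagonal matrix, we can multiply the subdiagonal of $M$ by $\theta$ and its $\ell$-th superdiagonal by $\theta^{-\ell}$. The result is a real diagonal matrix of norm at most $H$, plus a matrix of operator norm at most $\theta+H/(\theta-1)\le3\sqrt H$. Every eigenvalue $\lambda$ therefore satisfies $|\im\lambda|\le3\sqrt H$ and $|\re\lambda|\le4H$. This proves the lower bound.

For the upper bound, go through the real roots and the conjugate pairs of roots of $f$ in any order, starting from $p_0=1$. For a real root $\lambda$, set $p_{j+1}=(x-\lambda)p_j$. For a pair $a\pm ib$, set
$$p_{j+1}=(x-a)p_j,\qquad p_{j+2}=(x-a)p_{j+1}+b^2p_j.$$
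Then $p_n=f$. In the basis $p_0,\ldots,p_{n-1}$ of $\R[x]/(f)$, multiplication by $x$ has a tridiagonal matrix $J$ of height at most $\mathcal R(f)$.

Let $X$ be the unipotent matrix whose columns express $1,x,\ldots,x^{n-1}$ in this basis, and choose $Y$ as above. The columns of $XY$ represent monic integral polynomials of degrees $0,\ldots,n-1$. Thus $(XY)^{-1}J(XY)$ is an integral upper Hessenberg matrix with subdiagonal entries $1$. Since $J$ has fewer than $3n$ nonzero entries, this matrix has height at most $3nK(n)^2\mathcal R(f)$.
\end{proof}

Thus the exponent $40$ in Theorem \ref{main} can be lowered to $2$, and to $1$ for polynomials with real roots, if a factor $n^{O(\log n)}$ is allowed. We do not know whether that factor can be removed.

\end{document}
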